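# Fast Fronts, Cluster Spacing, and Super-patterns in the Bounded Confidence Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the formation of opinion clusters in the lattice bounded confidence model. The separation between clusters has so far been predicted from the linearized dynamics, by assuming that each crest of an invading front turns into one cluster. We prove this rule for the full nonlinear dynamics when the front is fast. For a weak step in the initial opinion distribution, we find a position-dependent separation. Its formula joins the fastest growing wavelength 6 to the marginal stability wavelength 5.67182, and we prove it on the initial part of that range. For a slowly decaying ripple of wavelength near five or six, we obtain the average separation exactly and show that it does not lock to the lattice. Near five, two periodic functions govern the position and mass of every distant cluster, which accounts for super-patterns and their continued fraction periods. The slow front created by a unit step remains beyond our proof.

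---

In bounded confidence models [1,2], agents compromise only with those who hold similar views, and a broad distribution of opinions breaks into isolated clusters [3,4]. Ben-Naim and Scheel [5] described this process as a front invading the unstable uniform state. They combined the marginal stability criterion with conservation of crests [6,7], obtained the separation $L=5.67182$ for a lattice model, and confirmed it numerically. They also observed super-patterns whose periods come from the continued fraction of $L$. Holzer and Khatri [8] carried the calculation over to the Hegselmann–Krause model.

These predictions do not control the nonlinear dynamics. Selection theorems exist for pulled fronts with a uniform wake [9] and for pushed pattern-forming fronts in the FitzHugh–Nagumo system [10] (see the review [11]). For the compromise process, convergence to clusters has been proved [12], but to our knowledge no front-selected separation has. In this letter, we follow fast fronts rigorously from the linear stage to the frozen state. We do not prove the value $5.67182$, which belongs to a slow front.

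In the lattice model [4,5], agents interact according to $(n-1,n+1)\to(n,n)$. The density $P_n\ge0$ of agents with opinion $n$ obeys

$$\frac{dP_n}{dt}=2R_n-R_{n-1}-R_{n+1},\qquad R_n=P_{n-1}P_{n+1}.\tag{1}$$

A state is frozen when all the rates $R_n$ vanish. It then consists of clusters, each on one site or two adjacent sites. The position of a cluster is its center of mass, and we call a cluster *major* if its mass exceeds one.

Let $Q=P-1$, and let $\mathcal L$ be the linearization of (1) at $P=1$. The mode $e^{i\kappa n-i\omega t}$ solves $dQ/dt=\mathcal LQ$ when

$$-i\omega=4\cos\kappa\,(1-\cos\kappa).\tag{2}$$

We write $\kappa=k_0+i\lambda$ and $\omega=\Omega+i\Gamma$. The envelope of this mode moves with velocity $v=\Gamma/\lambda$. If each crest freezes when it reaches a given amplitude, the resulting separation is [5,6]

$$L=\frac{2\pi}{k_0-\Omega/v}.\tag{3}$$

We prove (3) for two kinds of initial conditions. Throughout, $\delta>0$ is a sufficiently small absolute constant.

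The first initial condition is a step of height $\epsilon$,

$$P_n(0)=1-\epsilon\quad(n\le0),\qquad P_n(0)=1\quad(n\ge1).\tag{4}$$

The boundary studied in [5] has $\epsilon=1$. The real part of (2) can be written as

$$\Gamma=g(\lambda)-4\cosh2\lambda\,(\cos k_0-\cos k_*)^2,$$
$$g(\lambda)=2\cosh2\lambda-\frac32+\frac1{2\cosh2\lambda},\qquad\cos k_*=\frac{\cosh\lambda}{2\cosh2\lambda}.\tag{5}$$

At $k_0=k_*$, the group velocity $d\omega/d\kappa=g'(\lambda)$ is real and $\Omega=4\sin k_*\sinh^3\lambda/\cosh2\lambda$. Let $L(\lambda)$ be the value of (3) at this saddle point.

*Our first result* is as follows. Fix $0<\lambda<\delta$ and let $\epsilon\to0$. The solution freezes, and the major clusters near

$$n=\frac{g'(\lambda)}{g(\lambda)-\lambda g'(\lambda)}\,\ln\frac1\epsilon\tag{6}$$

have average separation $L(\lambda)$. The average is over any window whose length is large compared with one and small compared with $\ln(1/\epsilon)$. The number of major clusters between $0$ and $n$ is

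$$\frac n{2\pi}\left(k_*-\frac{\Omega}{g'(\lambda)}\right)+o(n).\tag{7}$$

Close to the step, $L(\lambda)=6-(9\sqrt3/\pi)\lambda^2+O(\lambda^4)$. The position (6) increases with $\lambda$ and diverges at $\lambda=0.467227$, where $g=\lambda g'$. This is the marginal stability condition, and there $L(\lambda)=5.67182$. Hence, the two wavelengths compared in [5] are the endpoints of one curve. For $\lambda\ge\delta$, this curve is only a prediction.

The second initial condition is a unit step decorated with a ripple. We take $P_n(0)=0$ for $n\le0$, and any nonnegative values for $n\ge1$ such that

$$P_n(0)=1+Ae^{-\lambda n}\cos(k_0n+\phi)+o(e^{-2\lambda n})\tag{8}$$

as $n\to\infty$. The amplitude $A>0$ is arbitrary. We assume $0<\lambda<\delta$ and $|k_0-2\pi/p|<\delta$, with $p=5$ or $6$.

*Our second result* is that the solution freezes and that, far enough to the right, the positions $x_j$ of the consecutive major clusters satisfy

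$$|x_j-y_j|<2,\qquad y_j=y_0+jL,\tag{9}$$

for some $y_0$, with $L$ given exactly by (3). Moreover, agents are displaced on average by $1/v$ toward larger opinions. Since (3) is analytic and nonconstant in $k_0$, there is no mode-locking, even at $L=5$ or $L=6$. Since $A$ may be as small as we like, an arbitrarily weak, exponentially localized perturbation of the unit step suffices to select these separations.

*Our third result* concerns the ripple with $p=5$. Far enough to the right all clusters are major, and their positions and masses are

$$x_j=y_j+\xi(y_j)+O(e^{-cj}),\qquad M_j=\mu(y_j)+O(e^{-cj}),\tag{10}$$

with $c>0$. The functions $\xi$ and $\mu$ have period one, are Hölder continuous with an exponent $\beta>0$, and depend only on $k_0$ and $\lambda$. They play the role of hull functions in incommensurate crystals [13].

The proof treats a fast front as a slowly varying phase of a simpler dynamics, as in the theory of kinematic waves [14]. Each site passes through a linear stage, then follows a spatially periodic solution, and finally freezes. Below, $C$, $C_0$, $C_1$, and $K\geq1$ are absolute constants, whereas $C'$ may depend on the initial condition (8).

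We first limit the speed at which information travels, without assuming a bound on the density. Let $P\ge0$ solve (1), and let $0\le\bar P\le7$ solve it up to a residual $f_m$. Put $D=P-\bar P$, $w_m=e^{-|m-n|}$, and $E_n=\sum_mw_m|D_m|$. As long as $E_n\le1$,

$$\frac{dE_n}{dt}\le KE_n+\sum_mw_m|f_m|.\tag{11}$$

To see this, note that

$$R_m-\bar R_m=\bar P_{m-1}D_{m+1}+\bar P_{m+1}D_{m-1}+D_{m-1}D_{m+1}.$$

In $dE_n/dt$, this quantity is multiplied by $2w_ms_m-w_{m-1}s_{m-1}-w_{m+1}s_{m+1}$, where $s_m=\operatorname{sign}D_m$. Only the product $D_{m-1}D_{m+1}$ needs attention. If one factor is negative, its modulus is at most $7$. If both are positive and $m\ne n$, the multiplier is negative because $w$ is convex at $m$. If $m=n$, both factors are at most $eE_n\le e$ in modulus. This proves (11).

With constant $\bar P$, Eq. (11) bounds the solution far to the left and far to the right on any finite time interval. The remaining sites receive only a bounded flux of mass, so the solution exists for all time.

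We now turn to the linear stage. For each initial condition, we use a solution $q$ of the linear equation and an envelope $a_n(t)$ such that

$$|q_n|\le a_n,\qquad\left|\ln\frac{a_{n+1}}{a_n}\right|\le\delta,\qquad\frac{d\ln a_n}{dt}\ge0.8.\tag{12}$$

The arrival time $t_n$ is defined by $a_n(t_n)=1$. For bounded $m$ and $\tau$, we shall have

$$q_{n+m}(t_n+\tau)=b\,e^{\Gamma\tau-\lambda m}\cos(k_0m-\Omega\tau+\Theta_n)+o(1),$$
$$\Theta_{n+1}-\Theta_n=2\pi/L+o(1),\tag{13}$$

where $b$ lies between two positive absolute constants. We interpolate $\Theta$ linearly and define the crests $y_j$ by $\Theta(y_j)=2\pi j$.

For the ripple, we take $a_n=Ae^{\Gamma t-\lambda n}$ and $q_n=a_n\cos(k_0n-\Omega t+\phi)$. The growth rates at $\kappa=2\pi/p$ are $\Gamma_5=0.854\ldots$ and $\Gamma_6=1$, so (12) holds. Equation (13) holds without error terms, with $b=1$ and $t_n=n/v+\text{const}$. The crests are the points $y_j$ in (9).

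For the step, we take $p=6$ and $q(0)=P(0)-1$, so that

$$q_n(t)=q_n(0)-\frac\epsilon{2\pi}\int_{-\pi}^{\pi}e^{i\kappa n}\,\frac{e^{-i\omega t}-1}{1-e^{i\kappa}}\,d\kappa.$$

The integrand is entire and periodic, so the contour may be moved to any height $\lambda'$. By (5), the growth rate on that line has nondegenerate maxima at $\pm k_*(\lambda')$. Laplace's method, applied uniformly in $0\le\lambda'\le\delta$, gives (12) with

$$a_n(t)=C\epsilon\,(t+3)^{-1/2}\min_{0\le\lambda'\le\delta}e^{g(\lambda')t-\lambda'n}.\tag{14}$$

It also gives the first line of (13) as $\epsilon\to0$. Here $\lambda$ is determined by $n=g'(\lambda)t_n$, $k_0=k_*(\lambda)$, and $\Theta_n$ equals $k_*n-\Omega t_n$ plus a smooth function of $\lambda$.

The condition $a_n(t_n)=1$ yields (6) to leading order, as well as $dt_n/dn=1/v+o(1)$. At a saddle point, $d(\kappa n-\omega t)=\kappa\,dn-\omega\,dt$, which gives the second line of (13). The number of crests, $(\Theta_n-\Theta_0)/2\pi+O(1)$, is then (7). For both initial conditions, it remains to show that each crest produces exactly one major cluster.

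To control the nonlinearity up to the escape time (compare [15]), we use the local norm $\|Y\|_n=\sup_me^{-2\delta|m-n|}|Y_m|$. Moving the Fourier contour to heights $\pm0.1$ bounds the kernel of $e^{t\mathcal L}$ by $e^{g(0.1)t-0.1|m|}$. Since $g(0.1)<1.1$, we have $\|e^{t\mathcal L}\|_n\le C_0e^{1.1t}$.

Let $\chi$ clip its argument to $[-\alpha,\alpha]$, and consider the *clipped equation*

$$\frac{d\tilde Q_n}{dt}=(\mathcal L\tilde Q)_n+2N_n-N_{n-1}-N_{n+1},\qquad N_n=\chi(\tilde Q_{n-1})\chi(\tilde Q_{n+1}).$$

It agrees with (1) wherever nothing is clipped. Its nonlinearity has Lipschitz constant at most $9\alpha$. We fix $\alpha<1$ so small that, by Gronwall's inequality, the distance between two solutions grows by at most a factor $C_0e^{1.2t}$.

We set $\tilde Q_n(0)=P_n(0)-1$ wherever this differs from $q_n(0)$ by at most $a_n(0)^2$, and $\tilde Q_n(0)=q_n(0)$ elsewhere. The nonlinearity evaluated at $q$ is at most $5a_n^2$, and $a_n^2$ grows at a rate of at least $1.6>1.2$. Duhamel's formula therefore gives

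$$|\tilde Q_n-q_n|\le C_1a_n^2\qquad\text{for all }n\text{ and }t\ge0.\tag{15}$$

Next, we apply (11) with $\bar P=1+\chi(\tilde Q)$. By (15), there is an absolute constant $\alpha_1<1$ such that the residual vanishes wherever $a_m\le\alpha_1$. Elsewhere it is at most $Ca_m^2$. Thus $|f_m|\le C(a_m/\alpha_1)^{1/(2\delta)}$ everywhere. By (12), this bound changes by at most a factor $e^{1/2}$ per site, and it grows in time at a rate of at least $0.4/\delta>K+1$.

Define $\tau_1<0$ by $e^{0.8\tau_1}=\alpha_1/2$. Integrating (11), we find that for $t\le t_n+\tau_1$,

$$E_n(t)\le C\,[a_n(t)/\alpha_1]^{1/(2\delta)}+C'e^{-n/2}.\tag{16}$$

The last term is absent for a weak step. For the ripple, it comes from the initial mismatch, which lies to the left of a fixed site and contributes $C'e^{Kt-n}$. The right side of (16) is less than one for small $\delta$ and large $n$, so the use of (11) is justified. In other words, the front outruns the influence of its own wake.

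The nonlinear stage is governed by solutions of (1) with spatial period $p$. Among such states, $P=1$ has a two-dimensional unstable manifold, made of the orbits

$$\Pi_m(\tau)=1+e^{\Gamma_p\tau}\cos\frac{2\pi(m-y)}p+O(e^{2\Gamma_p\tau}),\qquad\tau\to-\infty.\tag{17}$$

These orbits are nonnegative, carry mass $p$ per period, and depend continuously on the crest position $y$.

We claim that on any fixed range of sites and of times $\tau\ge\tau_1$, the solution $P_{n+m}(t_n+\tau)$ is arbitrarily close to the orbit (17) with phase $\Theta_n$, up to a bounded time shift. This holds once $\delta$ is small, and $n$ is large (ripple) or $\epsilon$ is small (step).

Indeed, take a sequence of such cases with $\delta\to0$, $t_n\to\infty$, and both the error in (13) and the last term in (16) tending to zero. By (13) and (15), a subsequence of the translates of $\tilde Q$ converges locally to a solution of the clipped equation for $\tau\le0$. This limit is within $C_1e^{1.6\tau}$ of $be^{\Gamma_p\tau}\cos[2\pi(m-y)/p]$. Only one solution has this property, because differences grow at a rate of at most $1.2$. For $\tau\le\tau_1$ the limit is not clipped, so it equals $\Pi-1$, shifted in time by $\Gamma_p^{-1}\ln b$. Equation (16) transfers the convergence to $P$ at $\tau_1$, and (11) with $\bar P=\Pi$ extends it to any fixed later time.

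We now show that every orbit (17) collapses onto the two sites that enclose its crest. By symmetry, we may take $0\le y\le1/2$. We use reflections, as in the method of moving planes [16]. Let $d_1=\Pi_1-\Pi_{-1}$ and $d_2=\Pi_2-\Pi_{-2}$. Equation (1) and periodicity give

$$\begin{aligned}
p=5:&\quad\dot d_1=(2\Pi_0+\Pi_{-1})d_2-\Pi_{-2}d_1,&\dot d_2&=3\Pi_{-2}d_1-(\Pi_0+3\Pi_{-1})d_2,\\
p=6:&\quad\dot d_1=2\Pi_0d_2-\Pi_3d_1,&\dot d_2&=2\Pi_3d_1-\Pi_0d_2.
\end{aligned}\tag{18}$$

The same equations hold for reflection about any other site. Their off-diagonal coefficients are nonnegative, so a common sign of $d_1$ and $d_2$ is preserved. For $0<y<1/2$, Eq. (17) provides such a sign at early times, and the endpoints follow by continuity. Hence, at all times,

$$\Pi_0\ge\Pi_1\ge\Pi_4\ge\Pi_2\ge\Pi_3\quad(p=5),$$
$$\Pi_0\ge\Pi_2\ge\Pi_4,\qquad\Pi_1\ge\Pi_5\ge\Pi_3\quad(p=6).$$

The weighted mass in the trough, $H=\Pi_2+2(\Pi_3+\dots+\Pi_{p-2})+\Pi_{p-1}$, therefore decreases:

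$$\dot H=-\Pi_2(\Pi_0-\Pi_4)-\Pi_{p-1}(\Pi_1-\Pi_{p-3})\le0.\tag{19}$$

The decrease is strict at early times, so $H<2p-6$. On the long-time limit set, which is invariant, both terms in (19) vanish. We check that $H=0$ there.

For $p=5$, suppose that $\Pi_4>0$ during some time interval. The ordering then forces $\Pi_0=\Pi_1=\Pi_2=\Pi_4$. It follows that $0=\dot\Pi_0-\dot\Pi_2=3\Pi_0(\Pi_0-\Pi_3)$, so the state is uniform and $H=4$, a contradiction. Thus $\Pi_4=0$, and by the ordering $H=0$.

For $p=6$, we have $6-H=(\Pi_0-\Pi_4)+(\Pi_1-\Pi_3)>0$. If $\Pi_0>\Pi_4$, then $\Pi_2=\Pi_4=0$. The equation $0=\dot\Pi_2=2\Pi_1\Pi_3$ gives $\Pi_3=0$, and the second term of (19) gives $\Pi_5=0$. If instead $\Pi_1>\Pi_3$, then $\Pi_5=\Pi_3=0$. Now $0=\dot\Pi_5=2\Pi_0\Pi_4$ gives $\Pi_4=0$, and the first term of (19) gives $\Pi_2=0$.

In both cases $H$ decreases to zero, and by Dini's theorem it does so uniformly in $y$. We fix a small $\eta>0$, then choose $T$ large, and then $\delta$ small. Let $T_j=t_n+T$, where $n$ is the site nearest to $y_j$. At time $T_j$, the densities within $15$ sites of $y_j$ differ by at most $\eta$ from a $p$-periodic state with mass $p$ on one adjacent pair per period. One of these pairs encloses $y_j$, up to an error $O(\delta)$.

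The last stage rests on the fact that such a cluster protects itself forever, whatever happens elsewhere. Let $r$ and $l$ be sites with $l=r$ or $l=r+1$. Suppose that at time $T_j$,

$$P_{r+2},\,P_{r+3},\,P_{l-2},\,P_{l-3}\le\eta,$$
$$P_r>6P_{r+4}+48\eta,\qquad P_l>6P_{l-4}+48\eta.\tag{20}$$

Then $P_r\ge6P_{r+4}$ and $P_l\ge6P_{l-4}$ at all later times, and $V_m(t)=\int_{T_j}^tR_m\,dt'$ satisfies

$$V_m\le6\eta\qquad\text{for }r+1\le m\le r+4\text{ and }l-4\le m\le l-1.\tag{21}$$

To prove this, set $r=0$ and use $P_m(t)=P_m(T_j)+2V_m-V_{m-1}-V_{m+1}$. As long as $P_0\ge6P_4$, we have $R_3\le R_1/6$ and so $V_3\le V_1/6$. Nonnegativity of $P_2$ and $P_3$ gives

$$V_1+V_3\le\eta+2V_2,\qquad V_2+V_4\le\eta+2V_3.$$

Hence $V_1\le3\eta+3V_3\le3\eta+V_1/2$. We conclude that $V_1\le6\eta$, $V_3\le\eta$, and $V_2+V_4\le3\eta$. The mirror argument applies to the left of $l$. Consequently, $P_{r+4}$ and $P_{l-4}$ gain at most $6\eta$, while $P_r$ and $P_l$ lose at most $12\eta$. By (20), neither of the two inequalities can be the first to fail.

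Conditions (20) hold for the pair at $y_j$, with the following choice. If $p=5$ and both sites carry at least $1/2$ in the periodic state, we take $r$ to be the left site and $l$ the right site. Otherwise, we take $l=r$ to be the heavier site. The only relevant neighbor that need not be nearly empty occurs for $p=5$, where it carries less than $1/2$ against more than $9/2$. The same choice works for the two neighboring pairs, translated by $\pm p$.

Since $V_{m\pm1}\le P_m(T_j)+2V_m$, the bound (21) makes every $V_m(\infty)$ finite. The solution therefore converges to a frozen state. Consider the block of sites $l-1,\dots,r+1$. Its mass and first moment change only through $R_{l-2}$, $R_{l-1}$, $R_{r+1}$, and $R_{r+2}$, and so they change by $O(\eta)$. The sites between consecutive blocks keep densities $O(\eta)$.

Each block thus ends as a single cluster of mass $p+O(\eta)$, within distance $2$ of its crest, and no other major cluster lies between the blocks. This proves the first result and Eq. (9). It also shows that, for the ripple, $P_n\le7$ at all times for all large $n$.

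For the displacement, let $U_n=\int_0^\infty R_n\,dt$. The net number of agents that cross from $n$ to $n+1$ is $U_{n+1}-U_n$. Up to time $t_n+\tau_1$, Eqs. (15) and (16) give $|R_n-1|\le Ca_n+C'e^{-n/2}$, whose integral is bounded. The nonlinear stage lasts a bounded time. Afterwards, $V_n$ is bounded by (21), and at the center of a block by $2V_l\le P_l+V_{l-1}+V_{l+1}$. Therefore $U_n=t_n+O(1)=n/v+O(1)$. The average flux per bond, which at unit density is the average displacement, equals $1/v$. This completes the second result.

We now consider the fine structure for $p=5$. With $r=0$, Eq. (1) gives

$$\frac d{dt}(P_2+2P_3)=-P_2(P_0-3P_4)-2P_3P_5\le-0.2\,(P_2+2P_3).\tag{22}$$

Here we used $P_0\ge6P_4$ and $P_0,P_5\ge0.4$, which holds because site $5$ plays the role of $r$ in the next block. The mirror inequality holds on the left. All sites between the blocks are thus emptied, so every distant cluster is major. The derivation of (21) can be restarted at any later time, with $\eta$ replaced by the current size of the four small densities. Hence, after time $T_j+t$, the mass and position of the block change by at most $Ce^{-0.2t}$.

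To obtain (10), we compare two solutions $P$ and $P'$ of type (8) with the same $k_0$ and $\lambda$. Take sites $n$ and $n'$ whose phases differ by at most $e^{-2S}$ modulo $2\pi$, where $S$ is large and does not exceed either arrival time. We shift both solutions so that these sites and their arrival times are at the origin.

At time $-S$, Eq. (15) shows that the two clipped solutions differ by at most $Ce^{-1.6S}$ in the norm $\|\cdot\|_0$. Up to time zero, they then differ by at most $Ce^{-0.4S}$. Put $S_1=S/(10K)$. For $K\delta\le0.05$, Eq. (16) shows that at time $-S_1$ the true solutions are within $C'e^{-0.4S}$ of each other in the distance $E_0$.

We apply (11) from $-S_1$ to $S_1$. For $\bar P$ we take $P'$ with all sites to the left of a fixed large site emptied, so that $\bar P\le7$. The residual is bounded and lies at a distance of at least $vS-C'$, so it is negligible. The amplification factor is $e^{2KS_1}=e^{0.2S}$, and thus $E_0\le C'e^{-0.2S}$ at time $S_1$. The same blocks serve for both solutions, and by (22) they change by at most $C'e^{-0.2S_1}$ afterwards. Corresponding frozen clusters therefore differ, in mass and in shifted position, by at most $C'e^{-2\beta S}$, where $\beta=1/(100K)$.

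Now fix $A\le1$ and take (8) without its error term, so that $C'$ is uniform in $\phi$. Given $y$ and a large integer $n$, choose $\phi$ to place a crest at $y+n$. By the comparison, the mass of its cluster and the offset of that cluster from the crest converge as $n\to\infty$. We call the limits $\mu(y)$ and $\xi(y)$. They have period one by construction. The same comparison shows that they are Hölder continuous with exponent $\beta$, and that any solution of type (8) obeys (10). This proves the third result.

Super-patterns follow at once. To test whether $J$ clusters repeat with an integer period $I$, we define the mismatch

$$\Delta=\limsup_{j\to\infty}\big(|x_{j+J}-x_j-I|+|M_{j+J}-M_j|\big).$$

The average of $x_{j+J}-x_j$ over $j$ is $JL$. Together with (10), this gives

$$|JL-I|\le\Delta\le C'\,|JL-I|^\beta\qquad\text{for }|JL-I|\le1.\tag{23}$$

When $L$ is irrational, the pattern is never periodic. However, each convergent $I/J$ of $L$ is an approximate period, with $\Delta\le C'(J')^{-\beta}$, where $J'$ is the next denominator. Conversely, if $\Delta<1/(2J)$, Legendre's theorem shows that $I/J$ is a convergent.

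Equation (10) also suggests why only some convergents stand out in a plot of the masses, a question raised in [5]. Along every $J$th cluster, the argument of $\mu$ advances by about $1/J'$. A super-pattern of $J'$ clusters thus consists of $J$ interlaced curves with about $J'/J$ points each. The curves are resolved only if the corresponding partial quotient is large. The mass super-patterns displayed in [5], $363/64$ and $1445/169$, have partial quotients $21$ and $8$. All the preceding partial quotients are at most $4$.

In summary, we proved that a fast front in the bounded confidence model turns each of its crests into exactly one major cluster. This gives the separation (3) for ripples, with no locking to the lattice, and the crossover (6)–(7) for a weak step. Near wavelength five, it also gives the position and mass of every distant cluster in terms of two hull functions.

Our argument has three limitations. We have not estimated $\delta$. We have not computed $\xi$ and $\mu$, so we do not bound the mass modulations from below. Most importantly, the front created by the unit step, with $v=3.807$, does not outrun the influence of its wake, and (16) is not available. The protection estimate (21) holds at any velocity, so a proof of $L=5.67182$ would need new control only of the stages that precede it.

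---

[1] G. Weisbuch, G. Deffuant, F. Amblard, and J.-P. Nadal, Complexity **7**(3), 55 (2002).

[2] R. Hegselmann and U. Krause, J. Artif. Soc. Soc. Simul. **5**(3) (2002).

[3] E. Ben-Naim, P. L. Krapivsky, and S. Redner, Physica D **183**, 190 (2003).

[4] E. Ben-Naim, Europhys. Lett. **69**, 671 (2005).

[5] E. Ben-Naim and A. Scheel, EPL **112**, 18002 (2015).

[6] G. Dee and J. S. Langer, Phys. Rev. Lett. **50**, 383 (1983).

[7] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[8] M. Holzer and R. Khatri, arXiv:1704.08601.

[9] M. Avery and A. Scheel, Commun. Am. Math. Soc. **2**, 172 (2022).

[10] M. Avery, P. Carter, and B. de Rijk, arXiv:2603.24851.

[11] M. Avery, M. Holzer, and A. Scheel, arXiv:2512.07764.

[12] J. Gómez-Serrano, C. Graham, and J.-Y. Le Boudec, Math. Models Methods Appl. Sci. **22**, 1150007 (2012).

[13] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

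[14] N. Kopell and L. N. Howard, Science **180**, 1171 (1973).

[15] Y. Guo and H. J. Hwang, J. Differential Equations **249**, 1519 (2010).

[16] B. Gidas, W.-M. Ni, and L. Nirenberg, Commun. Math. Phys. **68**, 209 (1979).
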